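\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the consistency of archetypal analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Archetypal analysis fits a dataset, in the least squares sense, by the convex
hull of $k$ points chosen from the convex hull of the data. Osting, Wang, Xu,
and Zosso proved that the method is strongly consistent for independent samples
from a compactly supported measure. We give a short proof of their theorem that
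uses only the scalar strong law of large numbers, the triangle inequality, and
the Bolzano--Weierstrass theorem. One limit, applied to polytopes and to the
infinite sample itself, controls both the objective and the random constraint.
The same argument proves consistency of the variance-regularized method for
every measure with finite second moment, with no condition on the support. We
also derive a convergence rate by a union bound.
\end{abstract}

\section{Introduction}

Fix $k\in\N$. A \emph{pointset} $A=\{a_1,\dots,a_k\}$ is an unordered list of
$k$ points of $\R^d$, with repetitions allowed, and $\co(A)$ is its convex hull.
For a probability measure $\nu$ on $\R^d$ with finite second moment, put
\[
F_\nu(A)=\Big(\int \dist^2(x,\co(A))\,d\nu(x)\Big)^{1/2}.
\]
Given data $X_N=\{x_1,\dots,x_N\}$ with empirical measure
$\mu_N=\frac1N\sum_{i=1}^N\delta_{x_i}$, \emph{archetypal analysis} is the problem
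\begin{equation}\label{e:sample}
\min_{A\subset\co(X_N)}F_{\mu_N}(A).
\end{equation}
The method is due to Cutler and Breiman \cite{CB}; its variants and applications
are surveyed in \cite{survey}.

Throughout, $x_1,x_2,\dots$ are independent samples from a probability measure
$\mu$. The consistency question asks whether solutions of \eqref{e:sample}
approach solutions of a problem posed for $\mu$ as $N\to\infty$. Both the
objective and the constraint depend on the sample. Osting, Wang, Xu, and Zosso
\cite{OWXZ} answered the question affirmatively, by following the two through
separate limiting arguments and joining them with an auxiliary minimization
problem. The purpose of this paper is to replace that proof by a simpler one.

\subsection{Results for compactly supported measures}

Let $K$ be the closed convex hull of $\supp(\mu)$. When $\supp(\mu)$ is compact,
so is its convex hull, and $K=\co(\supp(\mu))$. The limiting problem is
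\begin{equation}\label{e:limit}
F^\star=\min_{A\subset K}F_\mu(A).
\end{equation}
As in \cite{OWXZ}, pointsets are compared in the metric
\[
d_{2,\infty}(A,B)=\min_{\sigma}\max_{1\le \ell\le k}\|a_{\sigma(\ell)}-b_\ell\|,
\]
where $\sigma$ ranges over permutations and $\|\cdot\|$ is the Euclidean norm.
The following statement contains the main theorem of that paper,
\cite[Theorem 1.5]{OWXZ}. No density is assumed.

\begin{thm}\label{t:main}
Let $\mu$ have compact support. Almost surely, the following holds for every
choice of solutions $A_N$ of \eqref{e:sample}. Each subsequence of $(A_N)$ has a
further subsequence that converges in $d_{2,\infty}$ to a solution of
\eqref{e:limit}. In particular, $F_\mu(A_N)\to F^\star$, and if \eqref{e:limit}
has a unique solution $A_\star$, then $A_N\to A_\star$.
\end{thm}

The proof rests on two observations. First, the root mean squared distance from
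the data to a set converges for all bounded sets simultaneously. One such set is
the whole sample $\{x_1,x_2,\dots\}$, for which this distance is always zero, and
this forces the sample to be dense in the support. Second, the hulls $\co(X_N)$
are nested. A competitor built from finitely many samples therefore stays
admissible, and it can be held fixed while $N\to\infty$.

A rate of convergence requires some mass near the boundary of $K$. Following
\cite{Brunel,OWXZ}, we say that $\mu$ satisfies the \emph{$\alpha$-cap condition}
with parameters $\alpha,L,\eta>0$ if, for all unit vectors $v$ and all
$\e\in(0,\eta]$, the cap
\[
C(v,\e)=\Big\{y\in K:\ \langle y,v\rangle\ge\max_{z\in K}\langle z,v\rangle-\e\Big\}
\]
has $\mu$-measure at least $L\e^\alpha$.

\begin{thm}\label{t:rate}
Let $\mu$ have compact support and satisfy the $\alpha$-cap condition. Let $D$ be
the diameter of $K$, and put $t_N=(kd+2)\log(3N)/N$. If $t_N\le L\eta^\alpha$, then
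with probability at least $1-N^{-2}$ every solution $A_N$ of \eqref{e:sample}
satisfies
\[
F_\mu(A_N)-F^\star\le (t_N/L)^{1/\alpha}+5D\sqrt{t_N}.
\]
\end{thm}

\begin{rem}
For $\alpha\ge2$ this is the rate $(\log N/N)^{1/\alpha}$ of
\cite[Theorem 1.8]{OWXZ}, with explicit constants. That theorem is stated for all
$\alpha>0$, but its proof uses $\alpha\ge2$. For $\alpha<2$ we claim only the
exponent $1/2$.
\end{rem}

\subsection{A result for measures with unbounded support}

When the support is unbounded, the archetypes can escape to infinity. The remedy
proposed in \cite{OWXZ} is to penalize their variance. For a fixed $\lambda>0$, let
\[
G_\nu(A)=F_\nu(A)^2+\lambda V(A),\qquad
V(A)=\frac1k\sum_{\ell=1}^k\|a_\ell-\bar a\|^2,\qquad
\bar a=\frac1k\sum_{\ell=1}^k a_\ell .
\]

\begin{thm}\label{t:reg}
Let $\mu$ have finite second moment. Almost surely, the following holds for every
choice of minimizers $A_N$ of $G_{\mu_N}$ over $A\subset\co(X_N)$. Each
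subsequence of $(A_N)$ has a further subsequence that converges in $d_{2,\infty}$
to a minimizer of $G_\mu$ over $A\subset K$. If that minimizer is unique, the
whole sequence converges to it.
\end{thm}

This is proved in \cite[Theorem 1.12]{OWXZ} under the additional hypothesis that
$\co(X_N)$ eventually contains any given ball, which forces $K=\R^d$. We do not
need that hypothesis.

\subsection{A brief comparison with earlier consistency proofs}

The only proof written for archetypal analysis that we know is the one in
\cite{OWXZ}. It minimizes the empirical objective over $K$, places the resulting
auxiliary minimizers on $\partial K$, and projects them onto $\co(X_N)$. A
separate probabilistic argument shows that $\co(X_N)\to K$ in the Hausdorff
metric, and these facts are then combined with the weak convergence of $\mu_N$.
Our proof has no auxiliary problem, boundary theorem, projection, or convergence
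of hulls, and it uses probability only once. We keep the Lipschitz estimate
\cite[Lemma 2.1]{OWXZ}, which is reproved as \eqref{e:lip} below.

The model for such results is Pollard's theorem on $k$-means \cite{Pollard}. For
$k$-medoids, where the constraint is also random, Arias-Castro and Jiang
\cite{AJ} use an auxiliary problem, a density lemma, and a uniform law of large
numbers. Park and Jung \cite{PJ} give a general theorem for minimization over
random domains, from which Theorem~\ref{t:main} could also be deduced. Its proof
goes through local envelopes of the cost, and the Kuratowski convergence of the
domains is a hypothesis that remains to be checked. Closest in spirit to our
argument are Evans and Jaffe \cite{EJ} and Jaffe \cite{Jaffe}, who derive limit
theorems for support-restricted Fr\'echet means and $k$-medoids from the
convergence of empirical measures, by way of continuity theorems on spaces of
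measures and sets.

The individual devices below are classical, and our contribution is to show how
few of them are needed. Extending the strong law from a countable dense family is
the argument of Varadarajan \cite{Var}. Testing against a dense class of
competitors is standard in $\Gamma$-convergence \cite{DM}. In the proof of
Theorem~\ref{t:rate}, the union bound over caps follows D\"umbgen and Walther
\cite{DW} and Brunel \cite{Brunel}, and a square-root tail bound of Okamoto's type
\cite{Okamoto} replaces the use of Dudley's inequality in \cite{OWXZ}. None of
these works is invoked in the proofs.

\subsection{Outline}

Section~\ref{s:compact} proves Theorem~\ref{t:main} and then
Theorem~\ref{t:rate}. Section~\ref{s:unbounded} proves Theorem~\ref{t:reg}, and
Section~\ref{s:disc} records some extensions.

\section{Proof of Theorems \ref{t:main} and \ref{t:rate} in the case of compact support}
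\label{s:compact}

For a nonempty bounded set $E\subset\R^d$, let
\[
R_\nu(E)=\|\dist(\cdot,E)\|_{L^2(\nu)},\qquad\text{so that}\qquad
F_\nu(A)=R_\nu(\co(A)).
\]
If the Hausdorff distance $d_H(E,E')$ is $\e$, then $\dist(\cdot,E)$ and
$\dist(\cdot,E')$ differ by at most $\e$ everywhere. The triangle inequality in
$L^2(\nu)$ gives
\begin{equation}\label{e:haus}
|R_\nu(E)-R_\nu(E')|\le d_H(E,E').
\end{equation}
Moving each of $k$ points by at most $\e$ moves each of their convex combinations
by at most $\e$. Hence
\begin{equation}\label{e:lip}
|F_\nu(A)-F_\nu(B)|\le d_{2,\infty}(A,B).
\end{equation}
In particular, the minima in \eqref{e:sample} and, for compact $K$, in
\eqref{e:limit} are attained.

\begin{lem}\label{l:lln}
Let $\mu$ have finite second moment. Almost surely, $R_{\mu_N}(E)\to R_\mu(E)$ for
all nonempty bounded sets $E\subset\R^d$ simultaneously.
\end{lem}

\begin{proof}
By the strong law of large numbers, the convergence holds almost surely for all of
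the countably many nonempty finite sets $Q\subset\mathbb Q^d$. Given $E$ and
$\e>0$, some such $Q$ has $d_H(E,Q)\le\e$. By \eqref{e:haus},
$\limsup_N|R_{\mu_N}(E)-R_\mu(E)|\le2\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix an outcome for which Lemma~\ref{l:lln} holds and the set $X=\{x_1,x_2,\dots\}$
lies in $\supp(\mu)$. Then $X$ is bounded and $R_{\mu_N}(X)=0$ for every $N$, so
$R_\mu(X)=0$. This means that $\mu(\overline X)=1$. Hence
$\supp(\mu)=\overline X$, and $\co(X)$ is dense in $K$.

Since $K$ is compact, each subsequence of $(A_N)$ has a further subsequence that
converges to a pointset $A\subset K$. Let $B\subset\co(X)$ be any pointset. Its
points are convex combinations of finitely many samples, so $B$ is admissible in
\eqref{e:sample} for all large $N$. For these $N$, \eqref{e:lip} and the
minimality of $A_N$ give
\[
F_{\mu_N}(A)-d_{2,\infty}(A,A_N)\ \le\ F_{\mu_N}(A_N)\ \le\ F_{\mu_N}(B).
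\]
Letting $N\to\infty$ along the further subsequence, we obtain
$F_\mu(A)\le F_\mu(B)$ from Lemma~\ref{l:lln}. By density and \eqref{e:lip}, this
inequality extends to all $B\subset K$. Thus $A$ solves \eqref{e:limit}.

The last sentence of the theorem follows because $F_\mu$ is continuous, and a
sequence converges to a given limit if each of its subsequences has a further
subsequence that does.
\end{proof}

The rest of this section concerns only the rate. We need one tail bound.

\begin{lem}\label{l:tail}
Let $\bar Z$ be the average of $N$ independent copies of a random variable
$Z\in[0,1]$ with mean $p$. For every $t>0$,
\[
\mathbb P\big(|\sqrt{\bar Z}-\sqrt p\,|>\sqrt t\,\big)\le2e^{-Nt}.
\]
\end{lem}

\begin{proof}
We may assume $p>0$. For $q>0$, define $s$ by $e^s=\sqrt{q/p}$. By convexity,
$\mathbb E\,e^{sZ}\le1+p(e^s-1)\le\exp(\sqrt{pq}-p)$. Also
$sq\ge q(1-e^{-s})=q-\sqrt{pq}$. Markov's inequality for $e^{Ns\bar Z}$ yields
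\[
\mathbb P(s\bar Z\ge sq)\le\exp\big(-N(\sqrt q-\sqrt p\,)^2\big).
\]
For the upper tail take $\sqrt q=\sqrt p+\sqrt t$. For the lower tail take
$\sqrt q=\sqrt p-\sqrt t$ if this is positive; otherwise that tail is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
We may assume $D>0$. Write $t=t_N$ and $\e=(t/L)^{1/\alpha}\le\eta$. A subset of a
ball of radius $r$ contains an $(r/N)$-net with at most $(2N+1)^d\le(3N)^d$
points: take a maximal $(r/N)$-separated subset and compare volumes. Choose such a
$(D/N)$-net $P$ of $K$ and such a $(1/N)$-net $W$ of the unit sphere. Consider two
events:
\begin{enumerate}
\item[(i)] $|F_{\mu_N}(A)-F_\mu(A)|\le D\sqrt t$ for every pointset $A\subset P$;
\item[(ii)] $X_N$ meets $C(v,\e)$ for every $v\in W$.
\end{enumerate}
By Lemma~\ref{l:tail} with $Z=\dist^2(x_1,\co(A))/D^2$, a given $A$ violates (i)
with probability at most $2e^{-Nt}$. A given cap is missed with probability at most
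$(1-L\e^\alpha)^N\le e^{-Nt}$. So, except with probability
$3(3N)^{kd}e^{-Nt}\le N^{-2}$, both events occur and $X_N\subset K$. Assume that
this is the case.

By (i) and \eqref{e:lip}, for every $A\subset K$,
\[
|F_{\mu_N}(A)-F_\mu(A)|\le\delta:=D\sqrt t+2D/N.
\]
Next let $a\in K\setminus\co(X_N)$, let $b$ be its nearest point in $\co(X_N)$,
and put $u=(a-b)/\|a-b\|$. Then $\langle x_i-b,u\rangle\le0$ for all $i\le N$.
Choose $v\in W$ with $\|u-v\|\le1/N$ and, by (ii), a sample $x_i\in C(v,\e)$. We get
\[
\|a-b\|=\langle a-b,u\rangle\le\langle a-x_i,u\rangle
\le\langle a-x_i,v\rangle+D/N\le\e+D/N.
\]
A solution of \eqref{e:limit} is therefore within $\e+D/N$ of some pointset
$B\subset\co(X_N)$, and
\[
F_\mu(A_N)\le F_{\mu_N}(A_N)+\delta\le F_{\mu_N}(B)+\delta
\le F_\mu(B)+2\delta\le F^\star+\e+2D\sqrt t+5D/N.
\]
Finally, $t\ge3/N$ implies $5/N\le3\sqrt t$.
\end{proof}

\section{Proof of Theorem \ref{t:reg} in the case of unbounded support}
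\label{s:unbounded}

The proof of Theorem~\ref{t:main} used compactness of the support twice: to take
$E=X$ in Lemma~\ref{l:lln}, and to bound $A_N$. We replace these two steps.

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Fix an outcome for which Lemma~\ref{l:lln} holds and
$X=\{x_1,x_2,\dots\}\subset\supp(\mu)$. Let $U$ be an open ball that misses $X$.
The functions $\dist(\cdot,\partial U)$ and $\dist(\cdot,\overline U)$ agree
outside $U$, so $R_{\mu_N}(\partial U)=R_{\mu_N}(\overline U)$ for every $N$, and
hence $R_\mu(\partial U)=R_\mu(\overline U)$. Inside $U$ the first function is
positive and the second vanishes, so $\mu(U)=0$. Therefore
$\supp(\mu)=\overline X$, and $\co(X)$ is again dense in $K$.

By Lemma~\ref{l:lln}, $M=\sup_N R_{\mu_N}(\{x_1\})$ is finite. Comparing $A_N$ with
$k$ copies of $x_1$ gives $G_{\mu_N}(A_N)\le M^2$. So $F_{\mu_N}(A_N)\le M$, and
$\co(A_N)$ lies within $r=M\sqrt{k/\lambda}$ of the mean $\bar a_N$ of $A_N$. For
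every $x\in\R^d$,
\[
\|\bar a_N-x_1\|\le r+\dist(x,\co(A_N))+\|x-x_1\|.
\]
Taking norms in $L^2(\mu_N)$ gives $\|\bar a_N-x_1\|\le r+2M$. Thus all the $A_N$
lie in one ball.

Each subsequence of $(A_N)$ consequently has a further subsequence that converges
to a pointset $A\subset K$. Along it, $F_{\mu_N}(A_N)\to F_\mu(A)$ by
\eqref{e:lip} and Lemma~\ref{l:lln}, and $V(A_N)\to V(A)$ by continuity. Every
pointset $B\subset\co(X)$ is admissible for large $N$, so
\[
G_\mu(A)=\lim G_{\mu_N}(A_N)\le\lim G_{\mu_N}(B)=G_\mu(B).
\]
By density and the continuity of $G_\mu$, this holds for all $B\subset K$. The
assertion about a unique minimizer follows as before.
\end{proof}

\section{Discussion}\label{s:disc}

In the proofs of Theorems~\ref{t:main} and \ref{t:reg}, independence enters only
through the strong law in Lemma~\ref{l:lln}. Both theorems therefore hold for
stationary ergodic samples, by Birkhoff's theorem. Both also hold if $A_N$ is
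optimal only up to an error that tends to zero, since this error disappears in the
comparison with $B$.

The convexity of the constraint is not essential either. In archetypoid analysis
\cite{VEA}, the $k$ points must be data points. Replacing $\co(X_N)$, $\co(X)$, and
$K$ by $X_N$, $X$, and $\supp(\mu)$ in the proof of Theorem~\ref{t:main} shows that
this method is consistent in the same sense, with limiting problem
$\min_{A\subset\supp(\mu)}F_\mu(A)$.

\end{document}
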